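\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newcommand\Aff{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calO{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Failure of the Smale--Hirsch theorem]{Failure of the Smale--Hirsch
theorem for affine varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over every field of characteristic $p>0$, a smooth affine
variety whose cotangent bundle is generated by $m$ sections need not
admit an unramified morphism to affine $m$-space. Varieties with trivial
tangent bundle give counterexamples in every codimension. In other
counterexamples the ratio of $m$ to the dimension tends to $p/(p-1)$.
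In characteristic $2$, the failure persists up to Whitney's bound.
\end{abstract}

\maketitle

\section{Results}

We settle in the negative, in every positive characteristic, the
algebraic form of the immersion problem. Call a morphism
$(f_1, \dots, f_m)$ from a smooth affine variety $X$ to $\Aff^m$ an
\emph{immersion} if it is unramified, that is, if $df_1, \dots, df_m$
generate $\Omega_X$. (Varieties are geometrically irreducible.) The
problem is whether, for $m > \dim X$, an immersion exists as soon as
$\Omega_X$ is generated by $m$ arbitrary $1$-forms. The answer is yes for
differentiable manifolds, by Smale \cite{smale} and Hirsch \cite{hirsch},
and for Stein manifolds, by Eliashberg and Gromov \cite{eg}; see
\cite[Chapter~9]{forstneric} for the holomorphic theory.

Fix a prime $p$. Call a pair of positive integers $(n,m)$
\emph{admissible} if there are powers $q_1, \dots, q_s > 1$ of $p$ with
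\[
m = \sum_{i=1}^s (q_i - 1), \qquad
\Bigl(1 - \frac{1}{p}\Bigr)(m+s) \leq n \leq m.
\]

\begin{theorem} \label{thm:all}
Let $k$ be any field of characteristic $p$, let $(n,m)$ be admissible,
and let $j \geq 1$. Then there is a smooth affine variety $X$ over $k$
with the following properties:
\begin{enumerate}
\item[(a)] $X$ has dimension $p^j n + 1$;
\item[(b)] $\Omega_X$ is generated by $p^j m + 1$ global sections;
\item[(c)] $X$ has no immersion into $\Aff^{p^j m + j}$.
\end{enumerate}
\end{theorem}

Taking $n = m = p-1$ gives a variety $X$ of dimension $d = (p-1)p^j + 1$,
with trivial tangent bundle, which has no immersion into $\Aff^{d+c}$ for
any $c < j$. So the Smale--Hirsch theorem fails in every codimension,
even over an algebraically closed field. It also follows that
$X \times \Aff^c$ has no \'etale morphism to $\Aff^{d+c}$ for $c<j$.
At the other extreme, taking $j=1$, $m = q-1$ and $n = q - q/p$ gives a
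counterexample of dimension $d = (p-1)q+1$ in which the target has
dimension
\[
\frac{p}{p-1}(d-1) - (p-1).
\]
For $p=2$ this is $2d-3$. For comparison, over an infinite field a general
linear projection immerses any smooth affine $d$-fold in $\Aff^{2d}$;
this is Whitney's bound.

Over many fields, including all finitely generated ones, one can
save a dimension and allow $j=0$.

\begin{theorem} \label{thm:tower}
Let $k$ be a field of characteristic $p$ which has a Galois extension
with group $\ZZ_p$, let $(n,m)$ be admissible, and let $j \geq 0$. Then
there is a smooth affine variety $X$ over $k$ of dimension $p^j n$, such
that $\Omega_X$ is generated by $p^j m$ global sections but $X$ has no
immersion into $\Aff^{p^j m + j}$.
\end{theorem}

By the greedy algorithm, every positive multiple $m$ of $p-1$ is a sum of
$s \leq p \log_p(m+1)$ numbers of the form $q_i - 1$. So over a field as
in Theorem~\ref{thm:tower} with $p=2$, the Smale--Hirsch theorem for maps
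from $n$-folds to $\Aff^m$ fails whenever
\[
n \leq m \leq 2n - 2\log_2(m+1).
\]
If $n$ is a power of $2$, it also fails for $m = 2n-1$, the largest value
that Whitney's bound allows. We make no claim about the optimality of the
ratio $p/(p-1)$ for odd $p$, nor about characteristic $0$.

The classical obstructions to immersing or embedding an affine variety
are its Segre classes, as in the work of Bloch, Murthy and Szpiro
\cite{bms}. Those which obstruct an immersion into $\Aff^m$ vanish once
$\Omega_X$ has $m$ generators, so they cannot detect our examples. The
closest precedent we know for our obstruction is the canonical theta
characteristic of a curve in characteristic $2$ \cite{mumford}, which
accounts for the case $p=2$, $n=m=1$, $j=0$ of Theorem~\ref{thm:tower}.

\section{Frobenius and Grothendieck groups}

This section contains three lemmas. The first two derive a relation in
the Grothendieck group from an immersion, and the third gives a way to
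test such a relation. We write $K_0$ and $G_0$ for the Grothendieck groups
of vector bundles and of coherent sheaves, and $F$ for the absolute
Frobenius morphism. On a smooth variety $X$ over a perfect field, $F$ is
finite and flat, so $F_*$ is an additive endomorphism of $K_0(X)$.

For a vector bundle $N$ of rank $c$ on a scheme of characteristic $p$, let
$\tau(N)$ be the quotient of $\Sym(N)$ by the ideal generated by the
$p$-th powers of local sections of $N$. This is a vector bundle of rank
$p^c$. Its formation commutes with pullback, and
$\tau(N \oplus N') = \tau(N) \otimes \tau(N')$. Pink and R\"ossler
\cite{pr} showed that $\tau$ represents Bott's cannibalistic class and
describes the Frobenius neighborhood of the diagonal.
Lemma~\ref{lem:class} is a form of the first fact, and
Lemma~\ref{lem:frob} adapts the second to an immersion.

\begin{lemma} \label{lem:class}
Let $X$ be a smooth affine variety over a field of characteristic $p$.
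Then the class of $\tau(N)$ in $K_0(X)$ depends only on the class of $N$.
\end{lemma}
\begin{proof}
Pullback to the flag bundle of $N$ is injective on $K_0$. There $N$ has a
filtration whose quotients are line bundles $L_1, \dots, L_c$. This
induces a filtration of $\tau(N)$ with associated graded bundle
$\tau(L_1) \otimes \cdots \otimes \tau(L_c)$, so
\[
[\tau(N)] = \prod_{i=1}^c \bigl(1 + [L_i] + \cdots + [L_i]^{p-1}\bigr).
\]
The right side is symmetric in the $[L_i]$. Hence $[\tau(N)]$ is given by
an integer polynomial, depending only on $p$ and $c$, in the classes
$[\wedge^a N]$. These are the values on $[N]$ of the $\lambda$-operations
of $K_0(X)$ \cite[Chapter~V]{fl}, and $[N]$ also determines $c$.
\end{proof}

\begin{lemma} \label{lem:frob}
Let $X$ be a smooth affine variety over a perfect field of characteristic
$p$, and let $(f_1, \dots, f_l): X \to \Aff^l$ be an immersion. Let $N$
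be the kernel of the surjection $\calO_X^l \to \Omega_X$ given by the
$df_i$. Then
\[
[F_* \tau(N)] = p^l [\calO_X] \qquad \text{in } K_0(X).
\]
\end{lemma}
\begin{proof}
Write $X = \Spec A$, let $A^p \subseteq A$ be the subring of $p$-th
powers, and put
\[
B = A^p[t_1, \dots, t_l]/(t_1^p - f_1^p, \dots, t_l^p - f_l^p).
\]
This is a free $A^p$-module of rank $p^l$. Let $\pi: B \to A$ be the
$A^p$-algebra homomorphism sending $t_i$ to $f_i$, and let $I$ be its
kernel. The derivations $\partial/\partial t_i$ are well defined on $B$,
and
\[
d\pi(b) = \sum_{i=1}^l \pi(\partial b/\partial t_i)\, df_i
\qquad (b \in B).
\]
Thus $b \mapsto (\pi(\partial b/\partial t_i))_i$ defines a $B$-linear map
$\rho: I/I^2 \to N$. We claim that $\pi$ is surjective, that $I$ is
nilpotent, that $\rho$ is an isomorphism, and that multiplication induces
an isomorphism
\[
\tau(I/I^2) \cong \bigoplus_{a \geq 0} I^a/I^{a+1}.
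\]

These claims are local on $\Spec A^p$, which is homeomorphic to $X$. So
after renumbering, we may assume that $df_1, \dots, df_d$ form a basis of
$\Omega_X$. Then $(f_1, \dots, f_d)$ is \'etale, so its relative
Frobenius is an isomorphism. As the ground field is perfect, this says
that $\pi$ maps the subring
\[
A' = A^p[t_1, \dots, t_d]/(t_1^p - f_1^p, \dots, t_d^p - f_d^p)
\]
of $B$ isomorphically onto $A$. For $i > d$, let $f_i' \in A'$ be the
preimage of $f_i$, and put $u_i = t_i - f_i'$. We have $(f_i')^p = f_i^p$,
since both sides lie in $A'$ and have the same image in $A$. Therefore
\[
B = A'[u_{d+1}, \dots, u_l]/(u_{d+1}^p, \dots, u_l^p), \qquad
I = (u_{d+1}, \dots, u_l).
\]
This gives all the claims except the one about $\rho$. For that, note
that projection to the last $l-d$ coordinates identifies $N$ with
$\calO_X^{l-d}$, and carries $\rho(u_{d+1}), \dots, \rho(u_l)$ to the
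standard basis.

So the free $A^p$-module $B$ has a finite filtration whose associated
graded module is $\tau(N)$, viewed as an $A^p$-module. Identifying $A$
with $A^p$ by the $p$-th power map gives the stated relation.
\end{proof}

The last lemma rests on a standard d\'evissage. For the use of Euler
characteristics modulo degrees of points, see Esnault, Levine and
Wittenberg \cite{elw}.

\begin{lemma} \label{lem:chi}
Let $Y$ be a proper variety over a field $K$, let $X \subseteq Y$ be open,
and let $K'/K$ be a field extension of finite degree $e$. Suppose that
$K'$ embeds over $K$ into the residue field of every point, closed or not,
of $D = Y \setminus X$. Then there is a homomorphism
$G_0(X) \to \ZZ/e\ZZ$ which sends $[E|_X]$ to $\chi(Y,E)$ for every
coherent sheaf $E$ on $Y$.
\end{lemma}
\begin{proof}
By the exact sequence $G_0(D) \to G_0(Y) \to G_0(X) \to 0$, it is enough
to show that $\chi$ is divisible by $e$ on $G_0(D)$. This group is
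generated by the classes $[\calO_V]$ of integral closed subschemes $V$.
If $\nu: \tilde V \to V$ is the normalization, then
$\nu_* \calO_{\tilde V}/\calO_V$ has support of dimension less than
$\dim V$. By induction on dimension, the classes
$[\nu_* \calO_{\tilde V}]$ also generate. The function field of $V$
contains $K'$, so the normal scheme $\tilde V$ is a $K'$-scheme. Hence
each $H^i(\tilde V, \calO_{\tilde V})$ is a $K'$-vector space, and its
dimension over $K$ is divisible by $e$.
\end{proof}

\section{Proofs of the theorems}

Both theorems come from one construction. The point is that differentials
do not see $p$-th powers, so an immersion amounts to a system of
generators of the coordinate ring over its subring of $p$-th powers.
By Lemma~\ref{lem:frob}, this constrains the Frobenius morphism and not
just the cotangent bundle. Our varieties are closed subvarieties of
tori, whose invariant forms supply generators of $\Omega_X$. The tori are
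twisted so that their points at infinity have large residue fields, which
lets Lemma~\ref{lem:chi} detect the constraint.

Fix $j \geq 0$ and an admissible pair $(n,m)$, with $q_i = p^{e_i}$ as in
the definition, and put $r = p^j$. Admissibility allows us to write
$n = n_1 + \cdots + n_s$ with $q_i - q_i/p \leq n_i \leq q_i - 1$. Put
$c_i = q_i - 1 - n_i$. Then $0 \leq c_i < q_i/p$, so
\begin{equation} \label{eq:codim}
(p-1) c_i \leq n_i.
\end{equation}

Let $S$ be $\Spec k$ or $\Aff^1_k$. Suppose given a tower
$\cdots \to S_2 \to S_1 \to S_0 = S$, in which $S_e \to S$ is a connected
Galois \'etale cover with group $\ZZ/p^e\ZZ$, and $\calO(S_{e+1})$ is a
free $\calO(S_e)$-module. The algebra $B_i = \calO(S_{j+e_i})$ is then
free of rank $q_i$ over $\calO(S_j)$. Let $P_i \cong \PP^{q_i-1}_{S_j}$ be
the space of lines in $B_i$, and let $\Lambda_i \cong \PP^{n_i}_{S_j}$ be
the linear subspace spanned by $n_i+1$ members of a basis. Let
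$U_i \subset P_i$ be the affine open subscheme on which the norm form of
$B_i$ is invertible. It parametrizes the lines that are locally spanned by
a unit, so it is a smooth group scheme under multiplication. Define
\[
P = \Res \prod_i P_i, \qquad T = \Res \prod_i U_i, \qquad
Y = \Res \prod_i \Lambda_i, \qquad X = Y \cap T,
\]
where the products are over $S_j$, and $\Res$ is Weil restriction along
the finite \'etale map $S_j \to S$ \cite[Section~7.6]{blr}.

After base change to $S_j$, a Weil restriction becomes the product of
the $r$ conjugates of the original scheme. Hence $Y \subseteq P$ are
smooth and proper over $S$, of relative dimensions $rn$ and $rm$. On
geometric fibres, this inclusion is a product of linear embeddings
$\PP^{n_i} \subseteq \PP^{q_i-1}$, each index $i$ occurring $r$ times.
Likewise $T$ is a smooth affine group scheme over $S$ which is open in $P$,
and $X$ is closed in $T$ and open in $Y$. The generic fibre of $X$ is
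nonempty, because a nonzero element of a field has nonzero norm. So $X$ is
a smooth affine variety over $k$, of dimension $rn + \dim S$.

Since $T$ is a group scheme, $\Omega_{T/S}$ is the pullback of a vector
bundle on $S$, and all vector bundles on $S$ are free. Thus $\Omega_{T/S}$
is free of rank $rm$, and $\Omega_{T/k}$ is free of rank $rm + \dim S$.
It follows that
\begin{equation} \label{eq:gens}
\Omega_{X/k} \text{ is generated by } rm + \dim S \text{ global sections.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Take $S = \Spec k$, with the tower given by the layers of a
$\ZZ_p$-extension. By \eqref{eq:gens}, it remains to show that $X$ has no
immersion into $\Aff^{rm+j}$. The layers remain fields over the perfect
closure of $k$, and an immersion remains one after base change. So we may
assume that $k$ is perfect. Write $S_e = \Spec k_e$.

We first check that $k_{j+1}$ embeds into the residue field $\kappa$ of
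any point $z \in Y \setminus X$. Suppose not, and let $a \leq j$ be the
largest integer such that $k_a$ embeds into $\kappa$. The subfields of
$k_e$ containing $k$ form a chain, so for every $e \geq a$ the algebra
$\kappa \otimes_k k_e$ is a product of exactly $p^a$ fields. In
particular, just one factor of $\kappa \otimes_k k_{j+e_i}$ lies over each
factor of $\kappa \otimes_k k_j$. Now $z$ determines a
$(\kappa \otimes_k k_j)$-valued point of $P_i$. This point is spanned by
an element $b_i \in \kappa \otimes_k k_{j+e_i}$ which is nonzero over each
factor of $\kappa \otimes_k k_j$. Hence every $b_i$ is a unit, which
means that $z \in T$, a contradiction. Lemma~\ref{lem:chi} therefore
gives a homomorphism
\[
\bar\chi: K_0(X) \to G_0(X) \to \ZZ/p^{j+1}\ZZ.
\]

Next, let $M$ be the conormal bundle of $Y$ in $P$. We claim that
\begin{equation} \label{eq:one}
\chi(Y, \tau(M)) \equiv 1 \pmod p.
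\end{equation}
This can be checked over an algebraic closure of $k$. There $Y$ is a
product of spaces $\PP^{n_i}$, and $M$ is the direct sum of the pullbacks
of the bundles $\calO(-1)^{\oplus c_i}$. By the K\"unneth formula,
$\chi(Y,\tau(M))$ is a product of numbers
$\chi(\PP^{n_i}, \tau(\calO(-1))^{\otimes c_i})$. Writing $w$ for the
class of $\calO(-1)$, we have
\[
[\tau(\calO(-1))]^{c_i} = (1 + w + \cdots + w^{p-1})^{c_i}
\equiv (1-w)^{(p-1)c_i} \pmod{p K_0(\PP^{n_i})}.
\]
By \eqref{eq:codim}, the last expression is the class of the structure
sheaf of a nonempty linear subspace, whose Euler characteristic is $1$.
This proves \eqref{eq:one}.

Finally, suppose that $X$ has an immersion into $\Aff^{rm+j}$, and let $N$
be as in Lemma~\ref{lem:frob}. Since $\Omega_T$ is free of rank $rm$, the
conormal sequence of $X$ in $T$ gives
\[
[N] = (rm+j)[\calO_X] - [\Omega_X] = [M|_X \oplus \calO_X^{j}].
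\]
By Lemma~\ref{lem:class}, $[\tau(N)] = p^j [\tau(M)|_X]$. So
Lemma~\ref{lem:frob} yields
\[
p^j \bigl[(F_* \tau(M))|_X\bigr] = p^{rm+j} [\calO_X].
\]
We have $\chi(Y, F_* \tau(M)) = \chi(Y, \tau(M))$, because $F$ is finite
and $k$ is perfect. Applying $\bar\chi$, and using $rm \geq 1$, we obtain
\[
p^j \chi(Y, \tau(M)) \equiv 0 \pmod{p^{j+1}}.
\]
This contradicts \eqref{eq:one}.
\end{proof}

An algebraically closed field has no $\ZZ_p$-extension, but the affine
line over it has a $\ZZ_p$-tower of \'etale covers. This accounts for the
extra dimension in Theorem~\ref{thm:all}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $S = \Spec k[t]$, and let $S_e$ be the Artin--Schreier--Witt cover
defined by the equation of Witt vectors
\[
(y_0^p, \dots, y_{e-1}^p) - (y_0, \dots, y_{e-1}) = (t, 0, \dots, 0).
\]
This is an \'etale $\ZZ/p^e\ZZ$-torsor over $S$. It is connected, because
its first layer $y_0^p - y_0 = t$ is connected and no proper subgroup of
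$\ZZ/p^e\ZZ$ surjects onto $\ZZ/p\ZZ$. Each $S_{e+1} \to S_e$ is given by
an equation $y_e^p - y_e = g_e$ with $g_e \in \calO(S_e)$, so
$\calO(S_{e+1})$ is free over $\calO(S_e)$. The variety $X$ constructed
from this tower satisfies (a), and it satisfies (b) by \eqref{eq:gens}.

If the differentials of $rm+j$ functions generated $\Omega_{X/k}$, they
would also generate $\Omega_{X/S}$. The generic fibre of $X \to S$ would
then immerse in $\Aff^{rm+j}$ over $k(t)$. But this fibre is the variety
constructed from the $\ZZ_p$-extension $\bigcup_e k(S_e)$ of $k(t)$, and
the proof of Theorem~\ref{thm:tower} shows that it has no such immersion.
This proves (c).
\end{proof}

\end{document}
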